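\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introConf}{Theorem \ref{thmConf}}
\newtheorem*{introCond}{Theorem \ref{thmCond}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ZM}{\mathcal{Z}(M)}
\newcommand{\Wc}{\underline{W}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{r}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\T}{T}

\title[A Linear Recursion for the Tutte Polynomial]
{Recovering the Tutte Polynomial from a Condensed Configuration by a Linear Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B35; Secondary 05C31}
\keywords{Matroid, Tutte polynomial, cyclic flats, inclusion--exclusion}

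\begin{document}

\begin{abstract}
We give a short proof of Eberhardt's theorem that a condensed configuration of a
matroid determines its Tutte polynomial. We count the subsets of nullity at least
$j$ by inclusion--exclusion and obtain a triangular system of linear equations,
whose coefficients can be read off from the condensed configuration. The proof
uses only the basic properties of rank and closure.
\end{abstract}

\maketitle

\section{Introduction}

The Tutte polynomial of a matroid records how many subsets there are of each size
and rank. Eberhardt \cite{Eb14} discovered that these numbers can be recovered from
very coarse data about the \emph{cyclic flats}, the flats which are unions of
circuits. This paper derives his result from a single double count.

Let $M$ be a finite matroid without coloops.\footnote{Adding a coloop multiplies
the Tutte polynomial by $x$ and leaves the cyclic flats unchanged, so coloops must
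be excluded or their number must be given. In \cite{Eb14} both loops and coloops
are excluded. We allow loops.} Section \ref{secBackground} fixes the notation. In
Section \ref{secIdentities} we give each subset an integer \emph{weight} and
express the number of $k$-subsets of nullity at least $j$ in a cyclic flat $Y$ as a
sum of weights. If $k<\rk(Y)+j$, the sets spanning $Y$ contribute nothing to this
sum. If $k\geq\rk(Y)+j$, every $k$-subset of $Y$ is counted, so the value of the
sum is known. In both cases we can solve for the contribution of $Y$.

The resulting recursion involves only the \emph{configuration} of $M$, that is, the
inclusion order on the cyclic flats labelled with sizes and ranks. In Section
\ref{secConfiguration} we conclude:

\begin{introConf}[Eberhardt]
The configuration of $M$ determines $\T(M;x,y)$.
\end{introConf}

A \emph{condensed configuration} retains less. The cyclic flats are grouped into
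blocks, for instance the orbits of a group of automorphisms, and besides sizes and
ranks one only knows how many members of one block lie in a member of another.
Since the recursion is a sum over the cyclic flats contained in $Y$, it passes
directly to the blocks. This gives the main theorem of \cite{Eb14} in Section
\ref{secCondensed}:

\begin{introCond}[Eberhardt]
Every condensed configuration of $M$ determines $\T(M;x,y)$.
\end{introCond}

The original proof starts from the cloud/flock formula of Plesken and B\"achler
\cite{PB}. It computes two families of polynomials by a bilinear recursion over the
minors belonging to intervals of cyclic flats, and a second induction shows that
their sums over blocks obey a similar recursion. Bonin and Kung
\cite[Theorem 7.3]{BK} use Theorem \ref{thmConf} to show that the configuration
determines the $\mathcal G$-invariant. They also remark that an
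inclusion--exclusion argument like the one for their Lemma 7.3.2 counts the subsets
of each size and rank, and so reproves Theorem \ref{thmConf}; this remark concerns
the full configuration. Recently Eberhardt \cite{Eb26} extended Theorem
\ref{thmCond} to all valuative invariants. That proof rests on the expansion of a
matroid into Schubert matroids in the form given by Hampe \cite{Hampe} and Ferroni
\cite{Ferroni}, and on Panzer's factorization of its coefficients \cite{Panzer}.
We treat only the Tutte polynomial. In return we need no minors, no chains of
cyclic flats and no decomposition formula, and we never use that the cyclic flats
form a lattice.

The ingredients have precedents. Our weights are an instance of the signed
domination of reliability theory (cf.\ \cite{Barlow}). They vanish on sets with a
coloop for the same reason as the flow polynomial does, a cancellation which also
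confines the convolution formula of Kook, Reiner and Stanton \cite{KRS} to cyclic
sets. The distinction between small and large $k$ takes the place of the two
truncation operators in \cite{Eb14}.

Section \ref{secGolay} illustrates the recursion by counting the bases of the Golay
code matroid by hand.

\section{Background}\label{secBackground}

We write $E$ for the ground set of $M$, $\rk$ for its rank function and $\cl$ for
its closure operator.

\subsection{Cyclic flats}
An element $e\in S$ is a \emph{coloop of} the set $S\subseteq E$ if
$e\notin\cl(S-e)$. A flat is \emph{cyclic} if it has no coloop, and $\ZM$ denotes
the set of cyclic flats. By our assumption on $M$ we have $E\in\ZM$.

\subsection{Nullity and the Tutte polynomial}
The \emph{nullity} of $S$ is $\eta(S):=|S|-\rk(S)$. Adding a new element $e$ to $S$
raises the nullity by one if $e\in\cl(S)$, and leaves it unchanged otherwise. The
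Tutte polynomial is
\[
\T(M;x,y):=\sum_{S\subseteq E}(x-1)^{\rk(E)-\rk(S)}(y-1)^{\eta(S)}.
\]
For $Y\in\ZM$, $0\leq k\leq|Y|$ and $j\geq0$ put
\[
N_j(Y,k):=|\{S\subseteq Y : |S|=k,\ \eta(S)\geq j\}|.
\]
Exactly $N_j(E,k)-N_{j+1}(E,k)$ subsets of $E$ have size $k$ and rank $k-j$. So
$\T(M;x,y)$ is determined by $\rk(E)$ and the numbers $N_j(E,k)$.

\section{Identities for weights}\label{secIdentities}

We derive the recursion on which both theorems rest. Fix an integer $j\geq 0$. Let
$f_j(S):=1$ if $\eta(S)\geq j$, and $f_j(S):=0$ otherwise.

\begin{definition}
The \emph{weight} of $S\subseteq E$ is
\[
w_j(S):=\sum_{U\subseteq S}(-1)^{|S-U|}f_j(U).
\]
For $Y\in\ZM$ and $0\leq k\leq|Y|$ let $W_j(Y,k)$ be the sum of the weights of all
$k$-element sets with closure $Y$. We order such pairs by $(X,i)\leq(Y,k)$ if
$X\subseteq Y$ and $i\leq k$.
\end{definition}

\begin{lemma}\label{lemSupport}
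If $w_j(S)\neq0$, then $\eta(S)\geq j$ and $\cl(S)$ is a cyclic flat.
\end{lemma}

\begin{proof}
Some $U\subseteq S$ has $f_j(U)=1$, so $\eta(S)\geq\eta(U)\geq j$.

Suppose that $e$ is a coloop of $S$. For every $U\subseteq S-e$ we have
$e\notin\cl(U)$, hence $\eta(U\cup e)=\eta(U)$. The terms of $U$ and $U\cup e$
cancel and $w_j(S)=0$, a contradiction. Thus $e\in\cl(S-e)$ for all $e\in S$. The
same holds trivially for $e\in\cl(S)-S$. Since $S-e\subseteq\cl(S)-e$, the flat
$\cl(S)$ has no coloop.
\end{proof}

\begin{lemma}\label{lemRecursion}
For $Y\in\ZM$ and $0\leq k\leq|Y|$ we have
\begin{equation}\label{eqCount}
N_j(Y,k)=\sum_{(X,i)\leq(Y,k)}\binom{|Y|-i}{k-i}W_j(X,i).
\end{equation}
If $k<\rk(Y)+j$, then $W_j(Y,k)=0$. Otherwise
\begin{equation}\label{eqRecursion}
W_j(Y,k)=\binom{|Y|}{k}-\sum_{(X,i)<(Y,k)}\binom{|Y|-i}{k-i}W_j(X,i).
\end{equation}
\end{lemma}

\begin{proof}
By inclusion--exclusion, $f_j(S)=\sum_{U\subseteq S}w_j(U)$. Summing over the
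$k$-subsets $S$ of $Y$ gives
\[
N_j(Y,k)=\sum_{U\subseteq Y,\ |U|\leq k}\binom{|Y|-|U|}{k-|U|}w_j(U).
\]
As $Y$ is a flat, $U\subseteq Y$ is equivalent to $\cl(U)\subseteq Y$. By Lemma
\ref{lemSupport} only sets with $\cl(U)\in\ZM$ contribute. Grouping them by
$X=\cl(U)$ and $i=|U|$ yields \eqref{eqCount}.

If $k<\rk(Y)+j$, a $k$-set with closure $Y$ has nullity $k-\rk(Y)<j$, so its weight
is zero by Lemma \ref{lemSupport}. Otherwise every $k$-subset of $Y$ has nullity at
least $k-\rk(Y)\geq j$, so the left side of \eqref{eqCount} is $\binom{|Y|}{k}$. On
the right side $W_j(Y,k)$ has coefficient $1$, and solving for it gives
\eqref{eqRecursion}.
\end{proof}

\section{Configurations}\label{secConfiguration}

We first apply the recursion to the individual cyclic flats.

\begin{definition}[\cite{Eb14}]
The \emph{configuration} of $M$ is the poset $(\ZM,\subseteq)$ with each $X$
labelled by $(|X|,\rk(X))$, taken up to label-preserving isomorphism.
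\end{definition}

\begin{theorem}[Eberhardt {\cite[Theorem 4.1]{Eb14}}]\label{thmConf}
The configuration of $M$ determines $\T(M;x,y)$.
\end{theorem}

\begin{proof}
Lemma \ref{lemRecursion} computes all $W_j(Y,k)$, in order of increasing $|Y|+k$,
from the sizes, ranks and inclusions of the cyclic flats. Equation \eqref{eqCount}
for the greatest cyclic flat $E$ then gives the numbers $N_j(E,k)$.
\end{proof}

\begin{example}
Let $M$ be simple of rank $3$ on six points, with two three-point lines and no
other line of more than two points. The two lines may meet or be disjoint, and the
configuration is the same in both cases (cf.\ \cite[Figure 1]{Eb14}). For either
line $L$ the only nonzero value of $W_1$ is $W_1(L,3)=1$. Hence $N_1(E,3)=2$ and
\[
W_1(E,4)=15-2\cdot3=9,\qquad W_1(E,5)=6-2\cdot3-2\cdot9=-18.
\]
The six sets of size five have weights $-2,-3,-3,-3,-3,-4$ if the lines meet, and
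all have weight $-3$ if they are disjoint. So the individual weights distinguish
the two matroids, while their sums agree.
\end{example}

\section{Condensed configurations}\label{secCondensed}

We now run the same recursion on blocks of cyclic flats.

\begin{definition}[\cite{Eb14}]
A partition $P$ of $\ZM$ is a \emph{condensation} if for all blocks $B,C\in P$
\begin{enumerate}
\item the members of $B$ have a common size $n_B$ and a common rank $r_B$, and
\item every member of $C$ contains the same number $\A_P(B,C)$ of members of $B$.
\end{enumerate}
The associated \emph{condensed configuration} is the matrix
$(\A_P(B,C))_{B,C\in P}$ together with the labels $(n_B,r_B)$.
\end{definition}

The orbits of any group of automorphisms of $M$ form a condensation. The partition
into singletons gives back the configuration.

\begin{theorem}[Eberhardt {\cite[Theorem 5.1]{Eb14}}]\label{thmCond}
Every condensed configuration of $M$ determines $\T(M;x,y)$.
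\end{theorem}

\begin{proof}
Let $C\in P$ and $0\leq k\leq n_C$. We show by induction on $n_C+k$ that $W_j(Y,k)$
has the same value $\Wc_j(C,k)$ for all $Y\in C$, and that this value can be
computed from the condensed configuration.

If $k<r_C+j$, the value is $0$. Otherwise \eqref{eqRecursion} holds. Every pair
$(X,i)$ in its sum has $|X|+i<n_C+k$, so by induction $W_j(X,i)=\Wc_j(B,i)$, where
$B$ is the block of $X$. Now $Y$ contains exactly $\A_P(B,C)$ members of $B$, and
the only member of $C$ that it contains is $Y$ itself. Therefore
\begin{equation}\label{eqCondensed}
W_j(Y,k)=\binom{n_C}{k}-\sum_{(B,i)\neq(C,k)}\A_P(B,C)\binom{n_C-i}{k-i}\Wc_j(B,i),
\end{equation}
where $B$ runs over the blocks with $\A_P(B,C)>0$ and $0\leq i\leq\min(k,n_B)$. The
right side does not depend on $Y$ and is determined by the condensed configuration.
This completes the induction.

The block with the largest label $n_B$ is $1_P:=\{E\}$, so $|E|$ and $\rk(E)$ are
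known. Grouping \eqref{eqCount} by blocks gives the remaining data:
\begin{equation}\label{eqFinal}
N_j(E,k)=\sum_{B\in P}\A_P(B,1_P)\sum_{i=0}^{\min(k,n_B)}\binom{|E|-i}{k-i}\Wc_j(B,i).
\end{equation}
By Section \ref{secBackground} these numbers determine $\T(M;x,y)$.
\end{proof}

\section{Bases of the Golay code matroid}\label{secGolay}

Let $M$ be the matroid of the extended binary Golay code. The orbits of the Mathieu
group $M_{24}$ on $\ZM$ give the following condensed configuration, taken from
\cite{Eb14} with the correction in \cite{Eb26}:
\[
\begin{array}{cc|rrrrrr}
 &(n_B,r_B)&B_0&B_1&B_2&B_3&B_4&B_5\\ \hline
B_0&(0,0)  &1&1&1&1&1&1\\
B_1&(8,7)  &0&1&3&0&30&759\\
B_2&(12,10)&0&0&1&0&140&35420\\
B_3&(12,11)&0&0&0&1&0&2576\\
B_4&(16,11)&0&0&0&0&1&759\\
B_5&(24,12)&0&0&0&0&0&1
\end{array}
\]
To count the dependent sets of size $12$ we take $j=1$. Only five pairs $(C,k)$
satisfy $r_C+1\leq k\leq\min(12,n_C)$, and for these \eqref{eqCondensed} gives
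\begin{gather*}
\Wc_1(B_1,8)=1,\qquad \Wc_1(B_2,11)=12-3\binom43=0,\\
\Wc_1(B_2,12)=1-3=-2,\qquad \Wc_1(B_3,12)=1,\\
\Wc_1(B_4,12)=\binom{16}{12}-30\binom84-140\cdot(-2)=0.
\end{gather*}
By \eqref{eqFinal},
\[
N_1(E,12)=759\binom{16}{4}-2\cdot35420+2576=1\,313\,116.
\]
So $M$ has $\binom{24}{12}-1\,313\,116=1\,391\,040$ bases.

\end{document}
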